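\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Erf}{Erf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\half}{\frac{1}{2}}
\newtheorem{Theo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{rem}{{\sc Remark}}

\title[Interface asymptotics without a parametrix]{Interface asymptotics of $S^1$-symmetric partial Bergman kernels without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Zelditch--Zhou on equivariant and partial Bergman densities of a polarized K\"ahler manifold with a holomorphic Hamiltonian $S^1$ action. They include the Gaussian and Erf laws at the interface, and we obtain the same remainders for all $C^\infty$ metrics. No asymptotic expansion or off-diagonal estimate of any Bergman kernel is used. The density of one weight space is bounded above by Jensen's inequality and below by a single peak section, and the two bounds agree up to a factor $1+O(k^{-1})$. The Erf law is then a Riemann sum.
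\end{abstract}

\maketitle

This article concerns the density of states of spectral subspaces of $H^0(M,L^k)$, where $(L,h)\to(M,\omega)$ is a positive Hermitian line bundle over a compact connected K\"ahler manifold of complex dimension $m$. We suppose that the circle $\T$ acts holomorphically and non-trivially on $M$, with Hamiltonian $H$. Then $H^0(M,L^k)$ is the orthogonal sum of weight spaces $V_k(j)$, $j\in\Z$. If $\{s_\nu\}$ is an orthonormal basis of $V_k(j)$, the \emph{equivariant Bergman density} is
\begin{equation}\label{EXT}
\Pi_{k,j}(z)=\sum_\nu |s_\nu(z)|^2=\sup\{|s(z)|^2: s\in V_k(j),\ \|s\|\le 1\}.
\end{equation}
The \emph{partial Bergman density} of an interval $P\subset\R$, and the full density, are
\[
\Pi_{k,P}(z)=\sum_{j/k\in P}\Pi_{k,j}(z),\qquad \Pi_k(z)=\Pi_{k,\R}(z).
\]
The function $k^{-m}\Pi_{k,(-\infty,E]}$ tends to $1$ in the allowed region $\{H<E\}$ and to $0$ in the forbidden region $\{H>E\}$. The main result of Zelditch--Zhou \cite{ZZ}, which extends work of Ross--Singer \cite{RS}, describes the transition. At distance $O(k^{-1/2})$ from the interface $H^{-1}(E)$, the equivariant densities are Gaussian and the partial density has the profile
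\[
\Erf(u)=\frac1{\sqrt{2\pi}}\int_{-\infty}^u e^{-t^2/2}\,dt .
\]
These are Theorems \ref{EQUIVINT} and \ref{INTERFACE} below. We derive them, together with the companion Theorems \ref{EQ} and \ref{BULK}, directly from the extremal property in \eqref{EXT}. The theorems are numbered as in \cite{ZZ}. The only non-elementary tool is H\"ormander's $L^2$ estimate, which is stated in the Appendix.

\subsection{Set-up}
We use the normalizations of \cite{ZZ}. The metric $h$ is $C^\infty$. A local holomorphic frame $e_L$ defines a potential $\varphi$ by $|e_L|^2=e^{-\varphi}$, and $\omega=\frac{i}{2\pi}\pa\dbar\varphi$. We write $|s|$ for the pointwise norm of a section and $\|s\|$ for its $L^2$ norm with respect to $dV=\omega^m/m!$.

The $\T$ action extends to a $\C^*$ action $z\mapsto e^{\rho+i\theta}\cdot z$, with generators $\pa_\rho$ and $\pa_\theta=J\pa_\rho$. The Hamiltonian is normalized by $\nabla H=2\pi\pa_\rho$ and $\min H=0$. The space $V_k(j)$ is the eigenspace of Kostant's operator $kH-i\nabla_{\pa_\theta}$ for the eigenvalue $j$. We put
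\[
a:=2\,\pa_\rho H=|\nabla H|^2/\pi .
\]
This is the function written $\pa_\rho^2\varphi$ in \cite{ZZ}; see \eqref{HAM}. Let $M_{\max}$ be the open set of points with trivial stabilizer. On it $a>0$, so $H$ is strictly increasing along each $\R$-orbit $\rho\mapsto e^\rho\cdot z$.

\begin{defn}
Let $M^E_{\max}$ be the set of $z\in M_{\max}$ whose $\R$-orbit meets $H^{-1}(E)$. For such $z$, define $z_E$, $\tau(z,E)$ and $b(z,E)$ by
\[
H(z_E)=E,\qquad z=e^{\tau(z,E)}\cdot z_E,\qquad
b(z,E)=2\int_0^{\tau(z,E)}\big(H(e^\sigma\cdot z_E)-E\big)\,d\sigma .
\]
\end{defn}
By the implicit function theorem, $\Omega=\{(z,E): z\in M^E_{\max}\}$ is open in $M\times\R$, and $z_E,\tau,b$ are smooth on $\Omega$. We do not need $E$ to be a regular value. Throughout, $k$ is large, and $C,c$ denote positive constants which are uniform on the compact sets under consideration.

\subsection{Asymptotics of equivariant Bergman kernels}

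\begin{Theo}\label{EQ}
Uniformly for $(z,j/k)$ in compact subsets of $\Omega$,
\[
\Pi_{k,j}(z)=k^{m-\half}\sqrt{\frac{2}{\pi a(z_{j/k})}}\;e^{-kb(z,j/k)}\,\big(1+O(k^{-1})\big).
\]
If $z\in M^E_{\max}$ and $j/k=E+O(k^{-1})$, then $a(z_{j/k})$ may be replaced by $a(z_E)$. If moreover $H(z)=E$, the exponential factor may be omitted.
\end{Theo}

\begin{Theo}\label{EQUIVINT}
Let $z_E\in M_{\max}\cap H^{-1}(E)$, $\beta\in\R$ and $j_k/k=E+O(k^{-1})$. Then, locally uniformly in $z_E$ and $\beta$,
\[
\Pi_{k,j_k}(e^{\beta/\sqrt k}\cdot z_E)=k^{m-\half}\sqrt{\frac{2}{\pi a(z_E)}}\;e^{-\beta^2a(z_E)/2}\,\big(1+O(k^{-1/2})\big).
\]
\end{Theo}

\begin{rem}
The factor $\half$ in the exponent is missing from the statement of Theorem 2 in the arXiv text of \cite{ZZ}. This is a misprint, since the factor is present in the proof given there. See also Section \ref{EXAMPLE}.
\end{rem}

\subsection{Asymptotics of partial Bergman kernels}

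\begin{Theo}\label{BULK}
Let $P=(-\infty,E)$ and $E_k=\max(P\cap\frac1k\Z)$. For every $z\in M$ with $H(z)<E$,
\[
0\le \Pi_k(z)-\Pi_{k,P}(z)\le Ck^me^{-ck(E-H(z))^2}.
\]
Uniformly on compact subsets of $M^E_{\max}\cap\{H>E\}$,
\[
\Pi_{k,P}(z)=k^{m-\half}\sqrt{\frac{2}{\pi a(z_E)}}\;\frac{e^{-kb(z,E_k)}}{1-e^{-2\tau(z,E)}}\,\big(1+O(k^{-1})\big).
\]
\end{Theo}

The compact sets have to avoid $H^{-1}(E)$, because the right side blows up there. The next theorem covers that region.

\subsection{Interface asymptotics}

\begin{Theo}\label{INTERFACE}
Uniformly for $E\in\R$ and for $z$ in compact subsets of $M_{\max}$,
\begin{equation}\label{BE}
k^{-m}\,\Pi_{k,(-\infty,E]}(z)=\Erf\left(\sqrt{4\pi k}\,\frac{E-H(z)}{|\nabla H(z)|}\right)+O(k^{-1/2}).
\end{equation}
In particular, let $z_E\in M_{\max}\cap H^{-1}(E)$, $\beta\in\R$ and $z_k=e^{\beta/\sqrt k}\cdot z_E$. Then, locally uniformly in $z_E$ and $\beta$,
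\begin{equation}\label{ERF}
\begin{split}
\Pi_{k,(-\infty,E]}(z_k)
&=k^m\Erf\left(\sqrt{4\pi k}\,\frac{E-H(z_k)}{|\nabla H(z_E)|}\right)\big(1+O(k^{-1/2})\big)\\
&=k^m\Erf\left(-\frac{\beta|\nabla H(z_E)|}{\sqrt\pi}\right)\big(1+O(k^{-1/2})\big).
\end{split}
\end{equation}
\end{Theo}

The remainder in \eqref{BE} is optimal. Indeed, by Theorem \ref{EQ} the left side has jumps of order $k^{-1/2}$ as a function of $E$.

\subsection{Remarks on the proof and on related work}
Outside the toric case, the earlier proofs known to us all start from an asymptotic expansion of a Bergman kernel. Ross--Singer \cite{RS}, who assume that the action fixes a divisor, combine a family of Bergman densities on that divisor with Laplace's method and the Euler--MacLaurin formula. Zelditch--Zhou \cite{ZZ} take Fourier coefficients of the Boutet de Monvel--Sj\"ostrand parametrix \cite{BSj}, using almost analytic extensions and stationary phase with a complex phase. Their later article \cite{ZZ2} uses a Toeplitz parametrix for the propagator and a Tauberian theorem. Ioos \cite{I}, extending results of Ma--Zhang \cite{MZ}, uses the off-diagonal expansion of Dai--Liu--Ma \cite{DLM}. Several of these works prove more than we do, such as complete expansions, off-diagonal asymptotics, or results for general Hamiltonians.

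Here the construction of the full kernel and the extraction of its Fourier coefficients are both omitted. They are replaced by the two bounds of Section \ref{EQSECT}, in which no integral is oscillatory. Even the leading asymptotics $\Pi_k\sim k^m$ is not an input.

The ingredients have the following sources. The transport identity of Lemma \ref{TRANSPORT}, the function $b$ with its derivatives, and the plan of summing equivariant densities come from \cite{ZZ}; for the toric case see \cite{STZ}. We reprove what we need of them. The lower bound is Tian's peak section method \cite{T}, with the peak along a circle instead of at a point. Pairing it with a sub-mean value inequality is a well-known way to find the leading term of $\Pi_k$; see \cite{B}. To get the remainder $O(k^{-1})$ we apply the sub-mean value inequality to $\log|f|^2$ and then use Jensen's inequality, as in the easy half of Szeg\H{o}'s theorem on the geometric mean of a weight \cite{Sz}. The non-Gaussian part of the weight then enters linearly, and its leading terms integrate to zero because they are odd. The tail estimate in Lemma \ref{TAIL} is Chernoff's exponential moment argument \cite{Ch}.

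\section{K\"ahler potentials and the $\C^*$ action}

\subsection{The lifted action}
We recall the standard lift of the action to $L$ \cite{Ko}. The operator $H-i\nabla_{\pa_\theta}$ generates a flow on $L$ which covers the $\T$ action and preserves $h$ and the holomorphic structure. At time $2\pi$ the flow is multiplication by a holomorphic function on $M$, hence by a constant. The constant is $1$, because $H$ and $\pa_\theta$ both vanish at a minimum point of $H$. Thus $\T$ acts on $L$, and since $M$ is compact the action extends holomorphically to $\C^*$.

A smooth section $s$ of $L^k$ over a $\T$-invariant open set has \emph{weight $j$} if $s(e^{i\theta}\cdot z)=e^{ij\theta}\,(e^{i\theta}\cdot s(z))$. Thus $V_k(j)$ consists of the global holomorphic sections of weight $j$.

Near any non-fixed point we obtain an invariant holomorphic frame $e_L$ by choosing a frame on a transversal to the orbit and moving it by the action. Its potential satisfies $\pa_\theta\varphi=0$. Since $\nabla e_L=-\pa\varphi\otimes e_L$, the equation $(H-i\nabla_{\pa_\theta})e_L=0$ gives
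\begin{equation}\label{HAM}
\pa_\rho\varphi=2H,\qquad \pa_\rho^2\varphi=a .
\end{equation}

\begin{lem}\label{TRANSPORT}
For all $z\in M$, $t\in\R$ and $j\in\Z$,
\[
\Pi_{k,j}(e^t\cdot z)=\exp\Big(2jt-2k\int_0^tH(e^\sigma\cdot z)\,d\sigma\Big)\,\Pi_{k,j}(z).
\]
\end{lem}

\begin{proof}
Write $s\in V_k(j)$ as $Fe_L^k$ in an invariant frame. Then $\pa_\theta F=ijF$, so $\pa_\rho F=jF$ by holomorphy. By \eqref{HAM}, $\pa_\rho|s|^2=2(j-kH)|s|^2$ away from the fixed points, and hence on $M$ by continuity. Integrate this equation and sum over an orthonormal basis.
\end{proof}

We also record the derivatives of $b$. Write $b(z,E)=2\int_{-\tau(z,E)}^0(H(e^\sigma\cdot z)-E)\,d\sigma$, and note that the integrand vanishes at the lower limit. Differentiating $H(e^{-\tau}\cdot z)=E$ gives $\pa_E\tau=-2/a(z_E)$. Therefore
\begin{equation}\label{bDER}
\pa_Eb=-2\tau,\qquad \pa_E^2b=\frac{4}{a(z_E)},\qquad b=\pa_Eb=0\ \text{ at } E=H(z).
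\end{equation}

\subsection{Coordinates around a free circle}
We use coordinates $w=\rho+i\theta\in\C/2\pi i\Z$ and $y\in\C^{m-1}$. Given $z\in M_{\max}$, put
\[
x=\Big(\sqrt{a(z)/2\pi}\;\rho,\ y\Big)\in\R^{2m-1},\qquad U_r=\{(w,y):|x|<r\}.
\]

\begin{lem}\label{CHART}
Let $K\subset M_{\max}$ be compact. There is $\delta>0$ such that each $z\in K$ has a $\T$-invariant neighborhood biholomorphic to $U_\delta$, in which $z=(0,0)$ and the action is translation in $w$. On it there is an invariant holomorphic frame $e_L$ with
\begin{equation}\label{NF}
\varphi=2H(z)\rho+\pi|x|^2+R(x),\qquad
dV=\sqrt{\frac{\pi a(z)}{2}}\;e^{v(x)}\,dx\,\frac{d\theta}{2\pi}.
\end{equation}
Here $v(0)=0$, $R=O(|x|^3)$ and $|R|\le\frac\pi2|x|^2$. The $C^4$ norms of $R$ and $v$ are bounded uniformly in $z\in K$.
\end{lem}

\begin{proof}
Fix $z_0\in K$ and a holomorphic transversal $y\mapsto S(y)$ to its $\C^*$ orbit, with $S(0)=z_0$. The map $(w,y)\mapsto e^w\cdot S(y)$ is a local biholomorphism at each point of the circle $\{\rho=0,\ y=0\}$. It is injective on this circle because the stabilizer is trivial. Since the circle is compact, the map is a chart on some set $\{|\rho|<r,\ |y|<r\}$. A frame along $S$ extends to an invariant frame on this chart.

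Let $z=(w_1,y_1)$ be close to $z_0$. Compose the chart with an affine automorphism
\[
(w,y)\mapsto(w_1+w+\ell(y),\ y_1+By).
\]
The action is still translation in $w$. By Gram--Schmidt, we can choose the linear maps $\ell$ and $B$ so that $\varphi_{w\bar y_p}=0$ and $\varphi_{y_p\bar y_q}=\pi\delta_{pq}$ at the origin. Next multiply $e_L$ by $e^{Q(y)}$, where $Q$ is a holomorphic polynomial of degree at most $2$, to arrange that $\varphi=\pi|y|^2+O(|y|^3)$ on $\{\rho=0\}$.

As $\varphi$ is real and independent of $\theta$, the condition $\varphi_{w\bar y_p}=0$ says that its Hessian at the origin has no terms mixing $\rho$ and $y$. Together with \eqref{HAM}, this gives the formula for $\varphi$. At the origin
\[
\omega=\frac{a(z)}{4\pi}\,d\rho\wedge d\theta+\frac i2\sum_p dy_p\wedge d\bar y_p,
\]
which gives the formula for the invariant measure $dV$.

The choices $\ell,B,Q$ are continuous in $z$, so the size of the chart and the bounds on $R,v$ are uniform near $z_0$. Cover $K$ by finitely many such neighborhoods, and decrease $\delta$ until $|R|\le\frac\pi2|x|^2$.
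\end{proof}

\section{Equivariant Bergman kernels: Proofs of Theorems \ref{EQ} and \ref{EQUIVINT}}\label{EQSECT}

By Lemma \ref{TRANSPORT}, it is enough to find $\Pi_{k,j}$ on the level set $H^{-1}(j/k)$.

\begin{prop}\label{ONSHELL}
Let $K\subset M_{\max}$ be compact. Uniformly for $z\in K$ with $j=kH(z)\in\Z$,
\[
\Pi_{k,j}(z)=\frac{1+O(k^{-1})}{N},\qquad\text{where } N:=k^{\half-m}\sqrt{\frac{\pi a(z)}{2}} .
\]
\end{prop}

\begin{proof}
We work in the chart of Lemma \ref{CHART}. For $r=\delta$ or $r=\delta/2$, let $\gamma$ be the probability measure on the ball $\{|x|<r\}$ proportional to $e^{-k\pi|x|^2}dx$. Put $g=v-kR$. Since $j=kH(z)$, the linear term in \eqref{NF} cancels in
\begin{equation}\label{MODEL}
|e^{jw}e_L^k|^2=e^{-k\pi|x|^2-kR(x)}\le e^{-k\pi|x|^2/2}.
\end{equation}
Also $\int_{|x|<r}e^{-k\pi|x|^2}dx=k^{\half-m}(1+O(e^{-ck}))$. So a section of the form $s=f(x)e^{jw}e_L^k$ satisfies
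\begin{equation}\label{NORM}
|s(z)|=|f(0)|,\qquad \int_{U_r}|s|^2\,dV=\big(1+O(e^{-ck})\big)\,N\int|f|^2e^{g}\,d\gamma .
\end{equation}

We claim that
\begin{equation}\label{MOMENTS}
\int g\,d\gamma=O(k^{-1}),\qquad \int e^g\,d\gamma=1+O(k^{-1}).
\end{equation}
By scaling, $\int|x|^pe^{k\pi|x|^2/2}\,d\gamma=O(k^{-p/2})$ for $p\ge0$. The linear Taylor term of $v$ and the cubic Taylor term of $R$ are odd, so their integrals vanish. The rest of $g$ is $O(|x|^2+k|x|^4)$, and this proves the first estimate. The second follows from the first, because
\[
|e^g-1-g|\le g^2e^{|g|}\le C\big(|x|^2+k^2|x|^6\big)e^{k\pi|x|^2/2}.
\]

\emph{Upper bound.} Let $s$ be a square-integrable holomorphic section of weight $j$ on $U_r$, and write $s=fe^{jw}e_L^k$. Then $f$ is holomorphic and independent of $\theta$, so it depends only on $y$. Suppose $f(0)\ne0$. The mean of $\log|f(e^{it}y)|^2$ over $t\in[0,2\pi]$ is at least $\log|f(0)|^2$, and $\gamma$ is invariant under $y\mapsto e^{it}y$. Hence $\int\log|f|^2\,d\gamma\ge\log|f(0)|^2$. By Jensen's inequality and \eqref{MOMENTS},
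\[
\int|f|^2e^g\,d\gamma\ \ge\ \exp\Big(\int\log|f|^2\,d\gamma+\int g\,d\gamma\Big)\ \ge\ |f(0)|^2e^{-C/k}.
\]
By \eqref{NORM} we obtain
\begin{equation}\label{UPPER}
|s(z)|^2\le\frac{1+C/k}{N}\int_{U_r}|s|^2\,dV,
\end{equation}
and this is trivially true if $f(0)=0$. By \eqref{EXT}, $\Pi_{k,j}(z)\le(1+C/k)/N$.

\emph{Lower bound.} Fix a smooth function $0\le\chi(x)\le1$, with compact support in $\{|x|<\delta\}$, which equals $1$ for $|x|\le\delta/2$. Then $\tilde s=\chi e^{jw}e_L^k$, extended by zero, is a smooth section of weight $j$ on $M$. By \eqref{NORM}, \eqref{MOMENTS} and \eqref{MODEL},
\[
|\tilde s(z)|=1,\qquad \|\tilde s\|^2\le(1+C/k)N,\qquad \|\dbar\tilde s\|^2\le Ce^{-k\pi\delta^2/8}.
\]
Let $s$ be the orthogonal projection of $\tilde s$ to $H^0(M,L^k)$. The projection commutes with the unitary action of $\T$, so $s\in V_k(j)$. We have $\|s\|\le\|\tilde s\|$, and H\"ormander's estimate (Theorem \ref{HORM}) gives $\|\tilde s-s\|=O(e^{-ck})$. The difference $\tilde s-s$ is holomorphic and of weight $j$ on $U_{\delta/2}$, so \eqref{UPPER} shows that its value at $z$ is exponentially small. Therefore
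\[
\Pi_{k,j}(z)\ge\frac{|s(z)|^2}{\|s\|^2}\ge\frac{1-C/k}{N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{EQ}}
Lemma \ref{TRANSPORT}, applied at $z_{j/k}$ with $t=\tau(z,j/k)$, says that
\[
\Pi_{k,j}(z)=e^{-kb(z,j/k)}\,\Pi_{k,j}(z_{j/k}).
\]
When $(z,j/k)$ ranges over a compact subset of $\Omega$, the point $z_{j/k}$ stays in a compact subset of $M_{\max}$. So Proposition \ref{ONSHELL} gives the formula. If $j/k=E+O(k^{-1})$, then $a(z_{j/k})=a(z_E)+O(k^{-1})$. If also $H(z)=E$, then $kb(z,j/k)=O(k^{-1})$ by \eqref{bDER}. \qed

\subsection{Proof of Theorem \ref{EQUIVINT}}
Apply Lemma \ref{TRANSPORT} at $z_E$ with $t=\beta/\sqrt k$. Since
\begin{equation}\label{HTAYLOR}
H(e^\sigma\cdot z_E)=E+\tfrac12a(z_E)\sigma+O(\sigma^2),
\end{equation}
the exponent is
\[
2(j_k-kE)t-\tfrac12ka(z_E)t^2+O(k|t|^3)=-\tfrac12\beta^2a(z_E)+O(k^{-1/2}).
\]
The value of $\Pi_{k,j_k}(z_E)$ is given by Theorem \ref{EQ}. \qed

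\section{Localization of sums}

The first lemma discards the weights with $j/k$ far from $H(z)$. It holds at every point of $M$, whether or not its orbit reaches the level $j/k$.

\begin{lem}\label{TAIL}
Let $A=\max_Ma$. There is a constant $C$ such that for all $z\in M$ and $\eta>0$,
\[
\sum_{|j/k-H(z)|\ge\eta}\Pi_{k,j}(z)\le Ck^me^{-2k\eta^2/A}.
\]
\end{lem}

\begin{proof}
Around any point there is a holomorphic frame whose potential vanishes to second order at that point. Then $k\varphi$ is bounded on a coordinate ball of radius $k^{-1/2}$. The sub-mean value inequality on this ball gives $|s|^2\le Ck^m\|s\|^2$ at the center, for all $s\in H^0(M,L^k)$. By compactness $C$ is uniform, so $\Pi_k\le Ck^m$ on $M$.

Now sum Lemma \ref{TRANSPORT} over $j$. Since $2\pa_\rho H\le A$, for all $t\in\R$ we get
\begin{align*}
\sum_je^{2t(j-kH(z))}\,\Pi_{k,j}(z)
&=\exp\Big(2k\int_0^t\big(H(e^\sigma\cdot z)-H(z)\big)d\sigma\Big)\,\Pi_k(e^t\cdot z)\\
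&\le Ck^me^{kAt^2/2}.
\end{align*}
Take $t=\pm2\eta/A$ and keep only the terms with $\pm(j/k-H(z))\ge\eta$.
\end{proof}

The second lemma describes the remaining weights. For $z\in M_{\max}$ put
\[
\Delta=\frac{2}{\sqrt{k\,a(z)}},\qquad u_j=(j-kH(z))\,\Delta .
\]

\begin{lem}\label{LOCAL}
Let $K\subset M_{\max}$ be compact. There is $\eta>0$ such that, uniformly for $z\in K$ and $|j/k-H(z)|\le\eta$,
\[
k^{-m}\,\Pi_{k,j}(z)=\frac{\Delta}{\sqrt{2\pi}}\left[e^{-u_j^2/2}+O\Big(\Big(\frac1k+\frac{|u_j|}{\sqrt k}\Big)e^{-u_j^2/8}\Big)\right].
\]
\end{lem}

\begin{proof}
Choose $\eta$ so that the compact set $\{(z,E):z\in K,\ |E-H(z)|\le\eta\}$ lies in $\Omega$, and so that $a(z_E)\le2a(z)$ on it. Note that $|j/k-H(z)|\le C|u_j|/\sqrt k$. Theorem \ref{EQ} therefore gives
\[
k^{-m}\,\Pi_{k,j}(z)=\frac{\Delta}{\sqrt{2\pi}}\,e^{-kb(z,j/k)}\Big(1+O\Big(\frac1k+\frac{|u_j|}{\sqrt k}\Big)\Big).
\]
By \eqref{bDER} and Taylor's formula, $kb(z,j/k)=\half u_j^2\,a(z)/a(z_{E'})$ for some $E'$ between $H(z)$ and $j/k$. This is at least $u_j^2/4$, and it differs from $u_j^2/2$ by $O(|u_j|^3/\sqrt k)$. Hence
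\[
\big|e^{-kb(z,j/k)}-e^{-u_j^2/2}\big|\le C\frac{|u_j|^3}{\sqrt k}e^{-u_j^2/4}\le C'\frac{|u_j|}{\sqrt k}e^{-u_j^2/8}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{BULK} and \ref{INTERFACE}: summing over the weights}

\begin{proof}[Proof of Theorem \ref{BULK}]
\emph{Allowed region.} Apply Lemma \ref{TAIL} with $\eta=E-H(z)$.

\emph{Forbidden region.} For all $j\in\Z$ we have
\begin{equation}\label{FLAT}
\Pi_{k,j}(z_E)=k^{m-\half}\sqrt{\frac{2}{\pi a(z_E)}}\left(1+O\Big(\frac{1+(j-kE)^2}{k}\Big)\right).
\end{equation}
For $|j/k-E|\le\eta$ this follows from Lemma \ref{LOCAL} at the point $z_E$. For the other $j$ it holds because the left side is exponentially small by Lemma \ref{TAIL}, while $(j-kE)^2/k\ge\eta^2k$.

Put $j_k=kE_k$ and $\tau=\tau(z,E)>0$. By Lemma \ref{TRANSPORT} and \eqref{FLAT}, for all integers $l\ge0$,
\[
\frac{\Pi_{k,j_k-l}(z)}{\Pi_{k,j_k}(z)}
=e^{-2l\tau}\,\frac{\Pi_{k,j_k-l}(z_E)}{\Pi_{k,j_k}(z_E)}
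=e^{-2l\tau}\left(1+O\Big(\frac{1+l^2}{k}\Big)\right).
\]
Summing over $l$ gives $\Pi_{k,P}(z)=\Pi_{k,j_k}(z)\,(1-e^{-2\tau})^{-1}(1+O(k^{-1}))$, and Theorem \ref{EQ} evaluates $\Pi_{k,j_k}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTERFACE}]
The points $u_j$ form a lattice of mesh $\Delta$, which is comparable to $k^{-1/2}$. So the remainders in Lemma \ref{LOCAL} add up to at most
\[
Ck^{-1/2}\,\Delta\sum_{j\in\Z}(1+|u_j|)e^{-u_j^2/8}=O(k^{-1/2}).
\]
Let $G(u)=(2\pi)^{-1/2}e^{-u^2/2}$. The weights with $|j/k-H(z)|>\eta$ contribute $O(e^{-ck})$ to $\sum k^{-m}\Pi_{k,j}(z)$, by Lemma \ref{TAIL}. They also contribute $O(e^{-ck})$ to $\Delta\sum G(u_j)$, since they have $|u_j|\ge c\sqrt k$. Therefore
\[
k^{-m}\,\Pi_{k,(-\infty,E]}(z)=\Delta\sum_{u_j\le u}G(u_j)+O(k^{-1/2}),
\]
where
\[
u=k(E-H(z))\Delta=\sqrt{4\pi k}\,\frac{E-H(z)}{|\nabla H(z)|}.
\]
For every $u$, this Riemann sum differs from $\int_{-\infty}^uG=\Erf(u)$ by at most $\Delta(\|G'\|_{L^1}+\|G\|_{L^\infty})$. This proves \eqref{BE}.

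Now take $z=z_k$. These points stay in a compact subset of $M_{\max}$. We have $|\nabla H(z_k)|=|\nabla H(z_E)|+O(k^{-1/2})$, and by \eqref{HTAYLOR},
\[
\sqrt k\,(E-H(z_k))=-\frac{\beta|\nabla H(z_E)|^2}{2\pi}+O(k^{-1/2}).
\]
So the three arguments of $\Erf$ in \eqref{BE} and \eqref{ERF} are bounded and agree up to $O(k^{-1/2})$. Since $\Erf$ is Lipschitz and has a positive lower bound on bounded sets, \eqref{ERF} follows.
\end{proof}

\section{Example: the projective line}\label{EXAMPLE}

As a check on the constants, take $L=\mathcal O(1)\to\mathbb{CP}^1$ with $\varphi=\log(1+|z|^2)$ and the rotation action. Then $H=|z|^2/(1+|z|^2)$, $a=4H(1-H)$, and
\[
\Pi_{k,j}=(k+1)\binom kjH^j(1-H)^{k-j}.
\]
Lemma \ref{LOCAL} and \eqref{BE} become the local and integral forms of the de Moivre--Laplace theorem, with variance $ka/4=kH(1-H)$. At $z_E=1$ we have $E=\half$ and $a=1$. For even $k$,
\[
\frac{\Pi_{k,k/2}(e^{\beta/\sqrt k})}{\Pi_{k,k/2}(1)}=\Big(\cosh\frac{\beta}{\sqrt k}\Big)^{-k}\longrightarrow e^{-\beta^2/2},
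\]
in agreement with Theorem \ref{EQUIVINT}.

\section{Appendix on H\"ormander's estimate}

\begin{theo}[\cite{Ho}; {\cite[Chapter VIII]{D}}]\label{HORM}
Let $(L,h)$ be a positive line bundle over a compact K\"ahler manifold $M$. There are $C$ and $k_0$ with the following property. If $k\ge k_0$, $\tilde s$ is a smooth section of $L^k$, and $s$ is its orthogonal projection to $H^0(M,L^k)$, then
\[
\|\tilde s-s\|^2\le\frac Ck\,\|\dbar\tilde s\|^2 .
\]
\end{theo}

This is the usual $L^2$ estimate for $\dbar$-closed $(m,1)$-forms with values in $L^k\otimes K_M^{-1}$, whose first Chern form is at least $\frac k2\omega$ for large $k$. It applies because $\tilde s-s$ is the solution of least norm of $\dbar\psi=\dbar\tilde s$. We used it once, in the lower bound of Proposition \ref{ONSHELL}.

\end{document}
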